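\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\Crit}{\mathfrak{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[Changes of variable in two weight inequalities]{The changes of variable that preserve two weight inequalities for the Hilbert transform are the same for all $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A two weight inequality for the Hilbert transform can be destroyed by a biLipschitz change of variable, and the theory in $L^{p}$, $p\neq2$, is known to differ from that in $L^{2}$. We determine which biLipschitz maps preserve these inequalities. A map that does so in $L^{p}$ for one $1<p<\infty$ does so from $L^{p}$ to $L^{q}$ for all $1\leq p,q\leq\infty$, and this happens if and only if it satisfies an explicit inequality at the critical points of polynomials with real roots. As a consequence we find the exact smoothness needed: the diffeomorphisms of an interval whose derivative has modulus of continuity $\eta$ all preserve two weight inequalities if and only if $\int_{0}^{1}\eta(t)^{2}\frac{dt}{t}<\infty$.
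\end{abstract}
\maketitle

\section{Introduction}

The two weight inequality for the Hilbert transform
\[
H\nu(x)\equiv\int\frac{d\nu(y)}{y-x}
\]
is governed in $L^{2}$ by the $T1$ theorem of \cite{LaSaShUr3}, \cite{Lac} and \cite{Hyt2}. One example has twice shown how delicate this theorem is. It consists of the Cantor measure and a sum of point masses, one in each gap, placed at the zeros of the Hilbert transform of the Cantor measure. In \cite{LaSaUr2} this pair is shown to satisfy the $L^{2}$ inequality, which is then lost when the masses are moved inside their gaps. In \cite{AlLuSaUr} the sizes of the masses are adjusted to show that the $T1$ theorem fails in $L^{p}$ for $p\neq2$. Thus the theory is sensitive both to the coordinate on the line and to the exponent.

In this paper we find all the changes of coordinate that are harmless, and we show that they do \emph{not} depend on the exponent.

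Let $J\subset\mathbb{R}$ be an interval, possibly the whole line, and let $\sigma,\omega$ be locally finite positive Borel measures on $J$. For $1\leq p,q\leq\infty$ let $\N_{p,q}(\sigma,\omega)$ be the best constant in
\begin{equation}
\left\vert\iint\frac{f(y)g(x)}{y-x}\,d\sigma(y)\,d\omega(x)\right\vert\leq\N_{p,q}(\sigma,\omega)\Vert f\Vert_{L^{p}(\sigma)}\Vert g\Vert_{L^{q'}(\omega)},\label{norm}
\end{equation}
taken over bounded Borel functions $f,g$ that vanish outside disjoint compact subsets of $J$. Put $\N_{p}\equiv\N_{p,p}$. When $1<p<\infty$ and there are no common point masses, $\N_{p}$ is finite exactly when the smooth truncations of $H$ are uniformly bounded \cite{LiTr}.

Let $\phi:J\rightarrow\mathbb{R}$ be increasing and biLipschitz,
\begin{equation}
\frac{1}{L}\leq\frac{\phi(y)-\phi(x)}{y-x}\leq L,\qquad x\neq y.\label{bilip}
\end{equation}
We call $\phi$ \emph{stable in} $L^{p}$ if there is a constant $C$ such that the pushforward measures satisfy
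\begin{equation}
\N_{p}(\phi_{\ast}\sigma,\phi_{\ast}\omega)\leq C\,\N_{p}(\sigma,\omega)\qquad\text{for all }\sigma,\omega.\label{stable}
\end{equation}

Our characterizing condition is the following. Given points $y_{1}<\dots<y_{n}$ in $J$ and masses $\mu_{i}>0$, let $z_{j}$ be the unique zero of $\sum_{i}\frac{\mu_{i}}{y_{i}-z}$ in $(y_{j},y_{j+1})$. For integer masses these are the critical points of $\prod_{i}(z-y_{i})^{\mu_{i}}$ that lie between the roots. The \emph{critical point characteristic} $\Crit(\phi)$ is the best constant in
\begin{equation}
\sum_{j=1}^{n-1}\frac{\left(\sum_{i}\frac{\mu_{i}}{\phi(y_{i})-\phi(z_{j})}\right)^{2}}{\sum_{i}\frac{\mu_{i}}{(y_{i}-z_{j})^{2}}}\leq\Crit(\phi)^{2}\sum_{i=1}^{n}\mu_{i},\label{crit}
\end{equation}
taken over all $n$, $y_{i}$ and $\mu_{i}$. The left side vanishes for affine $\phi$, and in general it measures the failure of $\phi$ to carry critical points to critical points.

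\begin{theorem}\label{main}
Suppose $\phi$ satisfies \eqref{bilip}. The following are equivalent.
\begin{enumerate}
\item $\phi$ is stable in $L^{p}$ for some $1<p<\infty$.
\item There is $C$ such that $\N_{p,q}(\phi_{\ast}\sigma,\phi_{\ast}\omega)\leq C\,\N_{p,q}(\sigma,\omega)$ for all $\sigma,\omega$ and all $1\leq p,q\leq\infty$.
\item $\Crit(\phi)<\infty$.
\end{enumerate}
If these conditions fail and $J$ is compact, then for every $1<p<\infty$ there are finite measures $\sigma,\omega$ without common point masses such that $\N_{p}(\sigma,\omega)<\infty$ and $\N_{p}(\phi_{\ast}\sigma,\phi_{\ast}\omega)=\infty$.
\end{theorem}

The implication from (1) to (2) is an extrapolation theorem for two weights. Condition (3) is concrete enough to locate the exact amount of smoothness that is needed, which turns out to be a \emph{square} Dini condition.

\begin{theorem}\label{dini}
Let $J=[0,1]$.
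\begin{enumerate}
\item An increasing $C^{1}$ diffeomorphism $\phi$ of $J$ satisfies the conditions of Theorem \ref{main} if
\[
\sup_{y\in J}\int_{0}^{1}\Big(\osc_{J\cap[y-r,y+r]}\phi'\Big)^{2}\frac{dr}{r}<\infty.
\]
\item Let $\eta$ be continuous, increasing and concave on $[0,1]$, with $\eta(0)=0$ and $\int_{0}^{1}\eta(t)^{2}\frac{dt}{t}=\infty$. Then there is an increasing $C^{1}$ diffeomorphism $\phi$ of $J$ with $|\phi'(x)-\phi'(y)|\leq\eta(|x-y|)$ that is not stable in $L^{p}$ for any $1<p<\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
Since $\N_{p}(\delta_{y},\delta_{x})=|x-y|^{-1}$, a homeomorphism for which the two sides of \eqref{stable} are always comparable must be biLipschitz. So Theorem \ref{main}, applied to $\phi$ and $\phi^{-1}$, describes all such homeomorphisms. Decreasing maps are handled by a reflection.
\end{remark}

\begin{remark}
Stability under biLipschitz maps was studied in \cite{AlLuSaUr2}, where individual Riesz transforms are shown to be unstable under rotations, even for doubling weights. That paper fixes a class of weights, whereas we allow all measures and classify the maps. Smoothness of class $C^{1,\delta}$, and recently $C^{1,\mathrm{Dini}}$, is the hypothesis in the two weight theorems for measures on curves in \cite{SaShUr} and \cite{LiShSaWi}. We know of no earlier characterization of the stable maps, even for $p=2$. We make no use of the conjectured description of two weight inequalities in $L^{p}$ from \cite{HyVu}, for which see \cite{SaWi}, and we do not address it. We also do not know a restatement of \eqref{crit} in terms of the size of the oscillations of $\phi'$ alone.
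\end{remark}

The proof has two main steps. Proposition \ref{testing} shows that the single inequality \eqref{crit} implies the testing conditions for every pair of measures, by transporting $\omega$ to the zeros of $H\sigma$. Lemma \ref{extrap} manufactures $L^{p}$ inequalities from $L^{2}$ inequalities, in sufficient quantity to detect \eqref{crit}. The known ingredients are Clark's orthogonal systems \cite{Cla}, the monotonicity of $H$ as used in \cite{LaSaUr2}, Lerner's proof of sparse domination \cite{Ler}, bounds for Calder\'{o}n commutators \cite{CoMcMe}, the $T1$ theorem in $L^{2}$, and Grothendieck's theorem.

Throughout, $|I|_{\mu}$ is the $\mu$-measure of $I$ and $\Vert\mu\Vert$ is the total mass. Constants $C$ depend only on $L$ unless a subscript indicates more. A \emph{finite pair} consists of two positive measures on $J$ with finite disjoint supports. We write
\[
H^{\phi}\nu(x)\equiv\int\frac{d\nu(y)}{\phi(y)-\phi(x)},
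\]
so that $\N_{p}(\phi_{\ast}\sigma,\phi_{\ast}\omega)$ is the constant in \eqref{norm} for $H^{\phi}$. Note that $\N_{p}(\sigma,\omega)=\N_{p'}(\omega,\sigma)$, and that restricting either measure does not increase $\N_{p}$.

\section{Zeros of the Hilbert transform}

Let $\mu=\sum_{i=1}^{n}\mu_{i}\delta_{y_{i}}$. The function $H\mu$ increases from $-\infty$ to $+\infty$ between consecutive atoms, and its zeros are the points $z_{j}$ above. Define
\[
\wh{\mu}\equiv\sum_{j=1}^{n-1}\wh{\mu}_{j}\delta_{z_{j}},\qquad\wh{\mu}_{j}\equiv\frac{1}{(H\mu)'(z_{j})}=\left(\int\frac{d\mu(y)}{(y-z_{j})^{2}}\right)^{-1}.
\]
Then \eqref{crit} reads $\int|H^{\phi}\mu|^{2}d\wh{\mu}\leq\Crit(\phi)^{2}\Vert\mu\Vert$. Since $H\mu(x)\sim-\Vert\mu\Vert/x$ at infinity, partial fractions give a real constant $c$ with
\begin{equation}
\frac{1}{H\mu(x)}=\sum_{j}\frac{\wh{\mu}_{j}}{x-z_{j}}-\frac{x}{\Vert\mu\Vert}-c.\label{partial}
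\end{equation}
Put $k_{j}(y)\equiv\frac{1}{y-z_{j}}$. If $x\neq z_{j}$ is not an atom of $\mu$, then
\begin{equation}
H(k_{j}\mu)(x)=\frac{H\mu(x)-H\mu(z_{j})}{x-z_{j}}=H\mu(x)\,k_{j}(x).\label{kj}
\end{equation}
The following facts are classical \cite{Cla}.

\begin{lemma}\label{clark}
The functions $k_{j}$ are orthogonal in $L^{2}(\mu)$, and $\Vert k_{j}\Vert_{L^{2}(\mu)}^{2}=1/\wh{\mu}_{j}$. Moreover $\N_{2}(\mu,\wh{\mu})\leq1$, and $|I|_{\mu}|I|_{\wh{\mu}}\leq|I|^{2}$ for every interval $I$.
\end{lemma}

\begin{proof}
Orthogonality is \eqref{kj} at $x=z_{l}$, $l\neq j$. Since $H(f\mu)(z_{j})=\int fk_{j}\,d\mu$, Bessel's inequality gives $\N_{2}(\mu,\wh{\mu})\leq1$. For $\zeta$ in the upper half plane, \eqref{partial} gives
\[
\operatorname{Im}H\wh{\mu}(\zeta)\leq\operatorname{Im}\frac{-1}{H\mu(\zeta)}\leq\frac{1}{\operatorname{Im}H\mu(\zeta)}.
\]
Take $\zeta=c_{I}+i|I|/2$, where $c_{I}$ is the center of $I$, and use $\operatorname{Im}\frac{1}{y-\zeta}\geq\frac{1}{|I|}$ for $y\in I$.
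\end{proof}

\subsection{Transport to the zeros}

Let $\tau$ be a positive measure with $\Vert\tau\Vert\leq\Vert\mu\Vert$, and let $K>2$. Call an atom $y$ of $\mu$ \emph{$K$-good for $\tau$} if $|I|_{\tau}\leq K|I|_{\mu}$ for every interval $I$ containing $y$, and \emph{bad} otherwise. The bad atoms are covered by finitely many intervals with $|I|_{\tau}>K|I|_{\mu}$, and a minimal subcover has overlap at most two. Hence
\begin{equation}
|\{\text{bad atoms}\}|_{\mu}\leq\frac{2}{K}\Vert\mu\Vert.\label{bad}
\end{equation}

If $\N_{2}(\mu,\omega)\leq1$, a single gap of $\mu$ may carry much more $\omega$-mass than $\wh{\mu}$-mass. The next lemma shows that this cannot happen between good atoms.

\begin{lemma}\label{mass}
Let $(\mu,\omega)$ be a finite pair with $\N_{2}(\mu,\omega)\leq1$, and let $\tau\equiv|H\mu|^{2}\omega$. If $a<b$ are $K$-good atoms for $\tau$, and $\Gamma=(a,b)$, then
\[
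|\Gamma|_{\omega}\leq(1+\sqrt{K})^{2}\,|\Gamma|_{\wh{\mu}}.
\]
\end{lemma}

\begin{proof}
Let $g\equiv\sum_{z_{j}\in\Gamma}\wh{\mu}_{j}k_{j}$. By Lemma \ref{clark}, $\Vert g\Vert_{L^{2}(\mu)}^{2}=|\Gamma|_{\wh{\mu}}$. By \eqref{partial} we have $g=\frac{1}{H\mu}+E$ as rational functions, where
\[
E(x)\equiv\frac{x}{\Vert\mu\Vert}+c+\sum_{z_{j}\notin\Gamma}\frac{\wh{\mu}_{j}}{z_{j}-x}.
\]
Thus $E=g$ at the atoms of $\mu$. At all other points of $\Gamma$, \eqref{kj} and continuity give
\[
H(g\mu)=1+E\,H\mu.
\]
The function $E$ is finite and increasing on $[a,b]$. So for $t>0$, each of the sets $\{E>t\}\cap[a,b]$ and $\{E<-t\}\cap[a,b]$ is either empty or an interval containing $b$ or $a$. Its $\tau$-measure is therefore at most $K$ times its $\mu$-measure. Integrating in $t$,
\[
\int_{\Gamma}|E\,H\mu|^{2}d\omega=\int_{\Gamma}E^{2}d\tau\leq K\int_{[a,b]}g^{2}d\mu\leq K|\Gamma|_{\wh{\mu}}.
\]
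Also $\Vert H(g\mu)\Vert_{L^{2}(\omega)}^{2}\leq|\Gamma|_{\wh{\mu}}$. Now write $1=H(g\mu)-E\,H\mu$ and use the triangle inequality in $L^{2}(\one_{\Gamma}\omega)$.
\end{proof}

\section{Sparse bounds}

Extend $\phi$ to the line, keeping \eqref{bilip}, and put $m(y,y')\equiv\frac{y-y'}{\phi(y)-\phi(y')}$. Write $\langle\mu\rangle_{I}\equiv|I|_{\mu}/|I|$, and let $M$ be the uncentered Hardy--Littlewood maximal operator. A family $\mathcal{S}$ of intervals is \emph{sparse} if there are disjoint sets $E_{Q}\subset Q$, $Q\in\mathcal{S}$, with $|E_{Q}|\geq|Q|/2$. The next lemma is the argument of \cite{Ler}, with the local constants retained.

\begin{lemma}\label{sparse}
Let $\mu\geq0$ be finitely supported in a bounded half-open interval $Q_{0}$, and let $\theta:Q_{0}\rightarrow[0,L]$. For dyadic subintervals $Q$ of $Q_{0}$ put
\[
c_{Q}\equiv\sup\left\{|m(y,y')-\theta(x)|:x\in Q,\ y,y'\in3Q,\ y\neq y'\right\}.
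\]
Then there is a sparse family $\mathcal{S}$ of such intervals so that, at every $x\in Q_{0}$ that is not an atom of $\mu$,
\[
\left\vert H^{\phi}\mu(x)-\theta(x)H\mu(x)\right\vert\leq C\sum_{Q\in\mathcal{S}}c_{Q}\langle\mu\rangle_{3Q}\one_{Q}(x).
\]
\end{lemma}

\begin{proof}
Let $D\equiv H^{\phi}-\theta H$, fix $Q$, and put $\nu\equiv\one_{3Q}\mu$. We claim that there are disjoint dyadic intervals $P\subset Q$, of total length at most $|Q|/2$, such that on $Q$ and off the atoms
\begin{equation}
|D(\one_{3Q}\mu)|\leq Cc_{Q}\langle\mu\rangle_{3Q}+\sum_{P}|D(\one_{3P}\mu)|\one_{P}.\label{step}
\end{equation}
Iterating from $Q_{0}$ then proves the lemma. The iteration terminates at each $x$ that is not an atom, since small intervals about $x$ carry no mass.

We may assume $c_{Q}>0$ and $\nu\neq0$. Let $m_{Q}$ be any value of $m$ on $3Q\times3Q$. Let $\Psi$ be the continuous function equal to $m_{Q}\phi$ on $3Q$ and of slope $1$ elsewhere. Then $L^{-2}\leq\Psi'\leq L^{2}$ and $\Vert\Psi'-1\Vert_{\infty}\leq2Lc_{Q}$. The kernel of $R\equiv H^{\Psi}-H$ and its first derivatives are bounded by $Cc_{Q}|x-y|^{-1}$ and $Cc_{Q}|x-y|^{-2}$ respectively.

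Also $R$ has norm at most $Cc_{Q}$ on $L^{2}(dx)$. If $\Vert\Psi'-1\Vert_{\infty}\leq\frac12$, expand $R$ in Calder\'{o}n commutators, the $k$th of which has norm at most $C(1+k)^{4}\Vert\Psi'-1\Vert_{\infty}^{k}$ by \cite{CoMcMe}. Otherwise $c_{Q}\geq\frac{1}{4L}$, and it suffices that $H^{\Psi}$ is bounded, which follows by a change of variable. On $Q$, and for measures carried by $3Q$, we have
\begin{equation}
D=m_{Q}R+(m_{Q}-\theta)H,\qquad|m_{Q}-\theta|\leq c_{Q}.\label{split}
\end{equation}

For $S=H$ and $S=R/c_{Q}$, define
\[
S^{\sharp}\nu(x)\equiv\sup_{P\ni x}\ \sup_{x'\in P}|S(\one_{(3P)^{c}}\nu)(x')|,
\]
where $P$ runs over dyadic subintervals of $Q$. By the kernel bounds, $S^{\sharp}\nu$ is at most the maximal truncation of $S\nu$ plus $CM\nu$. Both are of weak type $(1,1)$ on finite measures. So for $C_{0}$ large, the set $\Omega\subset Q$ where one of the two functions $S^{\sharp}\nu$ exceeds $C_{0}\langle\mu\rangle_{3Q}$ has $|\Omega|\leq|Q|/8$.

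Select the maximal dyadic $P\subset Q$ with $|P\cap\Omega|>|P|/4$. Their total length is at most $|Q|/2$, and by maximality none is contained in $\Omega$. Hence $|S(\one_{(3P)^{c}}\nu)|\leq C_{0}\langle\mu\rangle_{3Q}$ on each selected $P$. If $x$ lies in no selected interval and is not an atom, take a dyadic $P\ni x$ so small that $|3P|_{\mu}=0$. It is not contained in $\Omega$, so $|S\nu(x)|\leq C_{0}\langle\mu\rangle_{3Q}$. With \eqref{split} this proves \eqref{step}.
\end{proof}

\begin{lemma}\label{wbp}
If $(\mu,\nu)$ is a finite pair with $|I|_{\mu}|I|_{\nu}\leq|I|^{2}$ for all intervals $I$, then
\[
\int|H^{\phi}\mu|\,d\nu\leq C\sqrt{\Vert\mu\Vert\Vert\nu\Vert}.
\]
\end{lemma}

\begin{proof}
Assume both measures are nonzero, and take $Q_{0}$ containing both supports. By Lemma \ref{sparse} with $\theta=0$, the integral is at most $C\sum_{Q\in\mathcal{S}}\langle\mu\rangle_{3Q}\langle\nu\rangle_{3Q}|E_{Q}|$. Let $t\equiv\sqrt{\Vert\mu\Vert/\Vert\nu\Vert}$.

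The product of the two averages is at most $1$. So the terms with $\langle\mu\rangle_{3Q}>t$ or $\langle\nu\rangle_{3Q}>1/t$ sum to at most
\[
|\{M\mu>t\}|+|\{M\nu>1/t\}|\leq C\sqrt{\Vert\mu\Vert\Vert\nu\Vert}.
\]
The other terms sum to at most $\int\min(M\mu,t)\min(M\nu,1/t)\,dx$. The weak type inequality gives $\int\min(M\mu,t)^{2}dx\leq Ct\Vert\mu\Vert$ and $\int\min(M\nu,1/t)^{2}dx\leq C\Vert\nu\Vert/t$. Now apply Cauchy--Schwarz.
\end{proof}

\section{Sufficiency of the critical point condition}

\subsection{Testing conditions}

Let $\Crit_{n}$ be the best constant in \eqref{crit} for measures with at most $n$ atoms. Let $\mathfrak{T}_{n}$ be the best constant in
\[
\Vert H^{\phi}\mu\Vert_{L^{2}(\omega)}\leq\mathfrak{T}_{n}\Vert\mu\Vert^{\frac12},
\]
taken over finite pairs with $\N_{2}(\mu,\omega)\leq1$ in which $\mu$ has at most $n$ atoms. For such a pair,
\[
\Vert H^{\phi}\mu\Vert_{L^{2}(\omega)}\leq L\sum_{i}\Vert H(\mu_{i}\delta_{y_{i}})\Vert_{L^{2}(\omega)}\leq L\sum_{i}\sqrt{\mu_{i}}.
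\]
Together with Lemma \ref{clark}, this gives the a priori bounds $\Crit_{n}\leq\mathfrak{T}_{n}\leq L\sqrt{n}$.

\begin{proposition}\label{testing}
We have $\mathfrak{T}_{n}\leq C(1+\Crit_{n})$, with $C$ independent of $n$.
\end{proposition}

\begin{proof}
Let $(\mu,\omega)$ be as in the definition of $\mathfrak{T}_{n}$, with $\mu\neq0$. The measure $\tau\equiv|H\mu|^{2}\omega$ has mass at most $\Vert\mu\Vert$. Remove from the line the atoms that are $8$-good for $\tau$, and let $\Gamma$ range over the components of what is left. These components cover the support of $\omega$. Put $\mu_{\Gamma}\equiv\one_{\Gamma}\mu$ and $\rho_{\Gamma}\equiv\mu-\mu_{\Gamma}$. By \eqref{bad},
\begin{equation}
\sum_{\Gamma}\Vert\mu_{\Gamma}\Vert\leq\tfrac14\Vert\mu\Vert.\label{quarter}
\end{equation}
In particular there is at least one good atom.

If $\Gamma$ is unbounded, then $\rho_{\Gamma}$ lies on one side of it, so $|H^{\phi}\rho_{\Gamma}|\leq L|H\rho_{\Gamma}|$ on $\Gamma$. If $\Gamma$ is bounded and $x,z\in\Gamma$, then $(y-x)(y-z)>0$ for all $y\notin\Gamma$. Hence
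\[
|H^{\phi}\rho_{\Gamma}(x)-H^{\phi}\rho_{\Gamma}(z)|\leq L^{3}\int\frac{|x-z|}{(y-x)(y-z)}\,d\rho_{\Gamma}(y)=L^{3}|H\rho_{\Gamma}(x)-H\rho_{\Gamma}(z)|.
\]
A bounded $\Gamma$ contains a zero of $H\mu$, so we may average over $z\in\Gamma$ with respect to $\wh{\mu}$. At such a zero, $H\rho_{\Gamma}(z)=-H\mu_{\Gamma}(z)$. Thus for $x\in\Gamma$ in the support of $\omega$,
\begin{equation}
|H^{\phi}\mu(x)|\leq|H^{\phi}\mu_{\Gamma}(x)|+L^{3}|H\rho_{\Gamma}(x)|+\gamma_{\Gamma},\label{three}
\end{equation}
where $\gamma_{\Gamma}\equiv0$ if $\Gamma$ is unbounded, and otherwise
\[
\gamma_{\Gamma}\equiv\frac{1}{|\Gamma|_{\wh{\mu}}}\int_{\Gamma}\left(|H^{\phi}\mu|+|H^{\phi}\mu_{\Gamma}|+L^{3}|H\mu_{\Gamma}|\right)d\wh{\mu}.
\]

We estimate the three terms of \eqref{three} in $L^{2}(\omega)$. For the first, \eqref{quarter} gives
\[
\sum_{\Gamma}\int_{\Gamma}|H^{\phi}\mu_{\Gamma}|^{2}d\omega\leq\mathfrak{T}_{n}^{2}\sum_{\Gamma}\Vert\mu_{\Gamma}\Vert\leq\tfrac14\mathfrak{T}_{n}^{2}\Vert\mu\Vert.
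\]
For the second, $\N_{2}(\mu,\omega)\leq1$ gives
\[
\sum_{\Gamma}\int_{\Gamma}|H\rho_{\Gamma}|^{2}d\omega\leq2\int|H\mu|^{2}d\omega+2\sum_{\Gamma}\int|H\mu_{\Gamma}|^{2}d\omega\leq4\Vert\mu\Vert.
\]
For the third, Lemma \ref{clark} lets us apply Lemma \ref{wbp} to the pair $(\mu_{\Gamma},\one_{\Gamma}\wh{\mu})$, and it also gives $\int|H\mu_{\Gamma}|^{2}d\wh{\mu}\leq\Vert\mu_{\Gamma}\Vert$. Therefore
\[
|\Gamma|_{\wh{\mu}}\,\gamma_{\Gamma}^{2}\leq C\int_{\Gamma}|H^{\phi}\mu|^{2}d\wh{\mu}+C\Vert\mu_{\Gamma}\Vert.
\]
By Lemma \ref{mass}, $|\Gamma|_{\omega}\leq C|\Gamma|_{\wh{\mu}}$ for bounded $\Gamma$, and so $\sum_{\Gamma}|\Gamma|_{\omega}\gamma_{\Gamma}^{2}\leq C(\Crit_{n}^{2}+1)\Vert\mu\Vert$.

Altogether $\mathfrak{T}_{n}\leq\frac12\mathfrak{T}_{n}+C(1+\Crit_{n})$, and $\mathfrak{T}_{n}$ is finite.
\end{proof}

\subsection{From $L^{2}$ to all exponents}

We now prove that (3) implies (2) in Theorem \ref{main}. We use the $T1$ theorem \cite{LaSaShUr3}, \cite{Lac} in the global form of \cite[Theorem 1.1]{Hyt2}, and only for finite pairs. It says that $\N_{2}(\sigma,\omega)\leq C\mathfrak{T}$ if, for all intervals $I$,
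\[
\int_{\mathbb{R}}|H(\one_{I}\sigma)|^{2}d\omega\leq\mathfrak{T}^{2}|I|_{\sigma}\quad\text{and}\quad\int_{\mathbb{R}}|H(\one_{I}\omega)|^{2}d\sigma\leq\mathfrak{T}^{2}|I|_{\omega}.
\]
Let $(\sigma,\omega)$ be a finite pair with $\N_{2}(\sigma,\omega)=1$. Proposition \ref{testing}, applied to $(\one_{I}\sigma,\omega)$ and to $(\one_{I}\omega,\sigma)$, gives these two conditions for $(\phi_{\ast}\sigma,\phi_{\ast}\omega)$. By homogeneity, every finite pair satisfies
\begin{equation}
\N_{2}(\phi_{\ast}\sigma,\phi_{\ast}\omega)\leq B\,\N_{2}(\sigma,\omega),\qquad B\equiv C(1+\Crit(\phi)).\label{L2}
\end{equation}

The passage to other exponents is a standard change of density. Let $\mu=\sum\mu_{i}\delta_{y_{i}}$ and $\nu=\sum\nu_{j}\delta_{x_{j}}$ form a finite pair. By the factorization form of Grothendieck's theorem (see \cite{Pis}), there are probability vectors $\alpha,\beta$ such that for all $u,v$,
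\[
\Big\vert\sum_{i,j}\frac{u_{i}\mu_{i}v_{j}\nu_{j}}{y_{i}-x_{j}}\Big\vert\leq C\,\N_{\infty,1}(\mu,\nu)\Big(\sum_{i}\alpha_{i}|u_{i}|^{2}\Big)^{\frac12}\Big(\sum_{j}\beta_{j}|v_{j}|^{2}\Big)^{\frac12}.
\]
Averaging with the uniform vectors, we may assume that all entries of $\alpha,\beta$ are positive. The inequality then says that the measures with masses $\mu_{i}^{2}/\alpha_{i}$ at $y_{i}$ and $\nu_{j}^{2}/\beta_{j}$ at $x_{j}$ have $\N_{2}\leq C\,\N_{\infty,1}(\mu,\nu)$. By \eqref{L2}, the same inequality holds for the kernel $\frac{1}{\phi(y_{i})-\phi(x_{j})}$, with an extra factor $B$. Taking $|u_{i}|,|v_{j}|\leq1$, we obtain
\begin{equation}
\N_{\infty,1}(\phi_{\ast}\mu,\phi_{\ast}\nu)\leq CB\,\N_{\infty,1}(\mu,\nu).\label{cut}
\end{equation}

This extends to finite measures $\mu,\nu$ carried by disjoint compact sets. Indeed, partition the two sets into small pieces and concentrate the mass of each piece at one of its points. Both kernels are uniformly continuous on the product of the two sets, so both values of $\N_{\infty,1}$ converge as the pieces shrink.

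Finally let $\sigma,\omega$ be arbitrary, let $f,g$ be as in \eqref{norm}, and take $\mu=|f|\sigma$, $\nu=|g|\omega$. Then
\[
\left\vert\iint\frac{f(y)g(x)}{\phi(y)-\phi(x)}\,d\sigma(y)\,d\omega(x)\right\vert\leq CB\,\N_{\infty,1}(\mu,\nu)\leq CB\,\N_{p,q}(\sigma,\omega)\Vert f\Vert_{L^{p}(\sigma)}\Vert g\Vert_{L^{q'}(\omega)}.
\]
This is (2), and (2) obviously implies (1).

\begin{remark}
The last step used only that the norms are monotone in $|f|$ and $|g|$. So a stable map preserves the boundedness of $H$ between any two Banach function spaces.
\end{remark}

\section{Necessity of the critical point condition}

For $p=2$ necessity follows at once from Lemma \ref{clark}. For $p\neq2$ the pair $(\mu,\wh{\mu})$ is no longer available, and we must change the density of $\wh{\mu}$ and discard part of $\mu$.

\subsection{From $L^{2}$ pairs to $L^{p}$ pairs}

\begin{lemma}\label{extrap}
Let $(\mu,\nu)$ be a finite pair with $\N_{2}(\mu,\nu)\leq1$, let $W\geq0$, and put $\tau\equiv W^{2}\nu$. Let $S$ be a set of atoms of $\mu$ such that $|I|_{\tau}\leq K|I|_{\mu}$ for every interval $I$ that meets $S$. Then
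\[
\N_{p}(\one_{S}\mu,W^{2-p}\nu)\leq C_{p}K^{\frac1p-\frac12},\qquad1<p<2.
\]
\end{lemma}

\begin{proof}
We parametrize $\mu$ by mass. Let $Y$ be a nondecreasing function on $[0,\Vert\mu\Vert]$ that pushes Lebesgue measure forward to $\mu$. For $x$ in the support of $\nu$, put $s(x)\equiv|(-\infty,x)|_{\mu}$. Put $\kappa_{x}(s)\equiv\frac{1}{Y(s)-x}$ on $[0,\Vert\mu\Vert]$ and $\kappa_{x}\equiv0$ elsewhere. Then $\kappa_{x}$ is bounded, and nonincreasing on each side of $s(x)$. The operator
\[
\widetilde{H}u(x)\equiv\int_{\mathbb{R}}u(s)\kappa_{x}(s)\,ds
\]
has norm at most $1$ from $L^{2}(ds)$ to $L^{2}(\nu)$, because it only sees the averages of $u$ over the level sets of $Y$.

It suffices to consider a nonzero $f\geq0$ that vanishes off $S$. Let $u\equiv f\circ Y$, extended by zero, so that $H(f\mu)=\widetilde{H}u$. Put
\[
a(x)\equiv Mu(s(x)),\qquad\Omega_{\lambda}\equiv\{Mu>\lambda\}.
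\]
We claim that for all $\lambda>0$,
\begin{align}
\int_{\{a\leq\lambda\}}|H(f\mu)|^{2}d\nu&\leq C\int_{\{u\leq\lambda\}}u^{2}ds+C\lambda^{2}|\Omega_{\lambda}|,\label{cz}\\
|\{a>\lambda\}|_{\tau}&\leq K|\Omega_{\lambda}|.\label{carl}
\end{align}

To prove \eqref{cz}, let $I=(\alpha,\beta)$ range over the components of $\Omega_{\lambda}$. Write $u=v+\sum_{I}b_{I}$ with $b_{I}\equiv(u-\langle u\rangle_{I})\one_{I}$. Since $\alpha,\beta\notin\Omega_{\lambda}$, the averages of $u$ over $(\alpha,t)$ and $(t,\beta)$ are at most $\lambda$. Hence $\Vert v\Vert_{2}^{2}$ is bounded by the right side of \eqref{cz}, and
\[
\left\vert\int_{\alpha}^{t}b_{I}\,ds\right\vert\leq\lambda\min(t-\alpha,\beta-t)=\lambda\int_{\alpha}^{t}r_{I}\,ds,\qquad t\in I.
\]
Here $r_{I}$ is $1$ on the left half of $I$, $-1$ on the right half, and $0$ elsewhere. If $a(x)\leq\lambda$, then $s(x)\notin I$, so $\kappa_{x}$ is nonincreasing on $I$. Integration by parts gives $|\widetilde{H}b_{I}(x)|\leq\lambda\widetilde{H}r_{I}(x)$. Therefore
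\[
|\widetilde{H}u|\leq|\widetilde{H}v|+\lambda\widetilde{H}\Big(\sum_{I}r_{I}\Big)\quad\text{on }\{a\leq\lambda\},
\]
and \eqref{cz} follows from the $L^{2}$ bound for $\widetilde{H}$.

To prove \eqref{carl}, note that $u>\lambda$ on a part of $I$ of positive measure. So $I$ contains the interior of $Y^{-1}(y)$ for some $y\in S$. Let $I^{\ast}$ be the convex hull of $y$ and the atoms $x$ of $\nu$ with $s(x)\in I$. For each atom $y'$ of $\mu$ in $I^{\ast}$, the set $Y^{-1}(y')$ lies in the closure of $I$. Hence $|I^{\ast}|_{\mu}\leq|I|$. Since $I^{\ast}$ meets $S$, we get $|\{x:s(x)\in I\}|_{\tau}\leq K|I|$. Now sum over $I$.

Multiply \eqref{cz} by $\lambda^{p-3}$ and \eqref{carl} by $\lambda^{p-1}$, and integrate in $\lambda$. By the maximal theorem,
\[
\int|H(f\mu)|^{2}a^{p-2}d\nu\leq C_{p}\Vert f\Vert_{L^{p}(\mu)}^{p},\qquad\int a^{p}W^{2}d\nu\leq C_{p}K\Vert f\Vert_{L^{p}(\mu)}^{p}.
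\]
Since
\[
|H(f\mu)|^{p}W^{2-p}=\left(|H(f\mu)|^{2}a^{p-2}\right)^{\frac p2}\left(a^{p}W^{2}\right)^{1-\frac p2},
\]
H\"{o}lder's inequality finishes the proof.
\end{proof}

\subsection{Finiteness of $\Crit(\phi)$}

We prove that (1) implies (3) in Theorem \ref{main}, using only finite pairs. Suppose that \eqref{stable} holds for finite pairs with constant $A$. By duality we may assume $1<p\leq2$. If $p=2$, Lemma \ref{clark} gives $\Crit(\phi)\leq A$. So let $p<2$, and fix $n$ with $\Crit_{n}\geq1$.

Both sides of \eqref{crit} are homogeneous of degree one in $\mu$. So there is a probability measure $\mu$ with at most $n$ atoms such that
\[
e\equiv\Vert H^{\phi}\mu\Vert_{L^{2}(\wh{\mu})}\geq\tfrac12\Crit_{n}.
\]
Put $W\equiv|H^{\phi}\mu|/e$, so that $\tau\equiv W^{2}\wh{\mu}$ is a probability measure. Let $S$ be the set of atoms that are $K$-good for $\tau$, and write $\mu=\mu'+\mu''$ with $\mu'\equiv\one_{S}\mu$. By Lemma \ref{clark}, \eqref{bad} and Proposition \ref{testing},
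\[
\Vert H^{\phi}\mu''\Vert_{L^{2}(\wh{\mu})}\leq\mathfrak{T}_{n}\sqrt{2/K}\leq\frac{C\,\Crit_{n}}{\sqrt{K}}\leq\frac{e}{2},
\]
once $K$ is chosen large, depending only on $L$. Since $\int W|H^{\phi}\mu|\,d\wh{\mu}=e$, it follows that $\int W|H^{\phi}\mu'|\,d\wh{\mu}\geq e/2$.

Now let $\omega\equiv W^{2-p}\wh{\mu}$. Then $\int W^{p}d\omega=1$, and $\N_{p}(\mu',\omega)\leq C_{p}$ by Lemma \ref{extrap}. H\"{o}lder's inequality and stability give
\[
\frac e2\leq\int W^{p-1}|H^{\phi}\mu'|\,d\omega\leq\Vert H^{\phi}\mu'\Vert_{L^{p}(\omega)}\leq A\,\N_{p}(\mu',\omega)\Vert\mu'\Vert^{\frac1p}\leq C_{p}A.
\]
Thus $\Crit_{n}\leq\max(1,C_{p}A)$ for every $n$, which is (3).

\subsection{Failure for a single pair}

It remains to prove the last assertion of Theorem \ref{main}. Let $J$ be compact, let $\Crit(\phi)=\infty$, and fix $1<p<\infty$. For an interval $I\subset J$, let $A(I)$ be the best constant in \eqref{stable} for finite pairs supported in $I$. We have just shown that $A(J)=\infty$.

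If $I$ is the disjoint union of two intervals $I'$ and $I''$, then $A(I)\leq A(I')+A(I'')+2L$, because the kernel of $H$ has constant sign on $I'\times I''$ and on $I''\times I'$. A single point has $A=0$. By compactness there is a point $x_{0}$ such that $A=\infty$ on arbitrarily small open intervals on one side of $x_{0}$, say the right.

We choose inductively $0<\delta_{k}\leq2^{-k}$ and finite pairs $(\sigma_{k},\omega_{k})$ in $(x_{0},x_{0}+\delta_{k})$ with
\[
\N_{p}(\sigma_{k},\omega_{k})=1,\qquad\N_{p}(\phi_{\ast}\sigma_{k},\phi_{\ast}\omega_{k})\geq k.
\]
Replacing the pair by $(t\sigma_{k},t^{1-p}\omega_{k})$, which changes neither number, we arrange that $\Vert\sigma_{k}\Vert=\delta_{k}$. Take an atom of $\sigma_{k}$ that is a median of $\sigma_{k}$. One of the two open sides of it carries half of $\omega_{k}$, and the opposite closed side carries half of $\sigma_{k}$. Testing \eqref{norm} on these two sets gives $\Vert\omega_{k}\Vert\leq2^{p}\delta_{k}$.

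The earlier pairs lie at a positive distance from $x_{0}$. So we can take $\delta_{k}$ so small that $(x_{0},x_{0}+\delta_{k}]$ misses them, and
\[
\N_{p}(\sigma_{k},\omega_{l})+\N_{p}(\sigma_{l},\omega_{k})\leq4^{-k}\qquad\text{for all }l<k.
\]
Then $\sigma=\sum\sigma_{k}$ and $\omega=\sum\omega_{k}$ are finite measures with no common point masses. They satisfy $\N_{p}(\sigma,\omega)\leq1+\sum_{k}k4^{-k}$, while $\N_{p}(\phi_{\ast}\sigma,\phi_{\ast}\omega)=\infty$. This completes the proof of Theorem \ref{main}.

\section{The square Dini condition}

\subsection{Stability of smooth maps}

We prove part (1) of Theorem \ref{dini}. Extend $\phi$ to a $C^{1}$ map of the line that is affine on each side of $J$. Let $\mu$ be finitely supported in $J$, and apply Lemma \ref{sparse} with $Q_{0}=[0,2)$ and $\theta=1/\phi'$. Then $c_{Q}\leq L^{2}\osc_{3Q}\phi'$, and $c_{P}\leq c_{Q}$ when $P\subset Q$.

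Since $H\mu=0$ on the support of $\wh{\mu}$, the lemma bounds $H^{\phi}\mu$ itself there. By Lemma \ref{clark}, $\langle\mu\rangle_{3P}|P|_{\wh{\mu}}\leq3|P|$. Expanding the square and using sparseness, we get
\begin{align*}
\int|H^{\phi}\mu|^{2}d\wh{\mu}&\leq C\sum_{Q\in\mathcal{S}}c_{Q}\langle\mu\rangle_{3Q}\sum_{P\in\mathcal{S}:\,P\subset Q}c_{P}\langle\mu\rangle_{3P}|P|_{\wh{\mu}}\\
&\leq C\sum_{Q\in\mathcal{S}}c_{Q}^{2}\langle\mu\rangle_{3Q}\sum_{P\in\mathcal{S}:\,P\subset Q}|P|\ \leq\ C\int\sum_{Q:\,y\in3Q}c_{Q}^{2}\,d\mu(y).
\end{align*}
For each $y$, at most three dyadic intervals $Q$ of a given length have $y\in3Q$, and for these $3Q\subset[y-3|Q|,y+3|Q|]$. So the last sum is bounded uniformly in $y\in J$ by hypothesis, and $\Crit(\phi)<\infty$.

\subsection{Cantor construction}

For part (2) we follow \cite{LaSaUr2} and \cite{AlLuSaUr} in using the zeros in the gaps of the Cantor set. Let $I_{j}^{k}$, $1\leq j\leq2^{k}$, be the closed intervals of length $3^{-k}$ in the middle third construction. Let $G_{j}^{k}=(a_{j}^{k},b_{j}^{k})$ be the open middle third of $I_{j}^{k}$. Let $\mu_{n}$ give mass $2^{-n-1}$ to each endpoint of each $I_{j}^{n}$, so that $|I_{j}^{k}|_{\mu_{n}}=2^{-k}$ for $k\leq n$. For $k<n$, each $G_{j}^{k}$ is a gap between consecutive atoms and contains one zero $z_{j}^{k}$ of $H\mu_{n}$. We claim that
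\begin{equation}
\operatorname{dist}(z_{j}^{k},\partial G_{j}^{k})\geq3^{-k-7},\qquad k\leq n-7.\label{middle}
\end{equation}

Let $x=b_{j}^{k}-3^{-k-7}$. The interval of generation $k+7$ with left endpoint $b_{j}^{k}$ contributes at least $\frac12(\frac32)^{k+7}>8(\frac32)^{k}$ to $H\mu_{n}(x)$. The left child of $I_{j}^{k}$ contributes at most $3(\frac32)^{k}$ in absolute value. For $1\leq i\leq k$, the sibling of the generation $i$ interval containing $I_{j}^{k}$ has mass $2^{-i}$ and distance at least $3^{-i}$ from $x$. Together these siblings contribute at most $3(\frac32)^{k}$ in absolute value. All remaining mass lies to the right of $x$. Hence $H\mu_{n}(x)>0$ and $z_{j}^{k}<x$. The other endpoint is symmetric, which proves \eqref{middle}.

The same decomposition of $\mu_{n}$ shows that for $k\leq n-7$,
\begin{equation}
(H\mu_{n})'\geq\left(\tfrac92\right)^{k}\ \text{ on }G_{j}^{k},\qquad(H\mu_{n})'(z_{j}^{k})\leq C\left(\tfrac92\right)^{k}.\label{deriv}
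\end{equation}

Let $\psi(t)\equiv t^{2}(1-t)^{2}$ on $[0,1]$ and $\psi\equiv0$ elsewhere, and define
\[
\phi(x)\equiv x+\varepsilon\sum_{k,j}3^{-k}\eta(3^{-k})\,\psi\left(3^{k+1}(x-a_{j}^{k})\right).
\]
The summands live on different gaps, and their derivatives tend to zero uniformly. So for small $\varepsilon>0$, $\phi$ is an increasing $C^{1}$ diffeomorphism of $[0,1]$. On the Cantor set it is the identity and $\phi'=1$.

If $x,y$ lie in the closure of $G_{j}^{k}$, then concavity of $\eta$ gives
\[
|\phi'(x)-\phi'(y)|\leq C\varepsilon\,3^{k}\eta(3^{-k})|x-y|\leq C\varepsilon\,\eta(|x-y|).
\]
For other pairs $x,y$, compare each with the nearest point of the Cantor set between them. Thus $|\phi'(x)-\phi'(y)|\leq\eta(|x-y|)$ if $\varepsilon$ is small enough.

\subsection{Failure of the critical point condition}

The map $\phi$ fixes the atoms of $\mu_{n}$ and maps each gap onto itself. Let $k\leq n-7$, and let $c>0$ denote constants independent of $j,k,n$. By \eqref{middle}, $\phi(z_{j}^{k})-z_{j}^{k}\geq c\,3^{-k}\eta(3^{-k})$. By \eqref{deriv},
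\[
H^{\phi}\mu_{n}(z_{j}^{k})=H\mu_{n}\left(\phi(z_{j}^{k})\right)\geq c\left(\tfrac32\right)^{k}\eta(3^{-k}),\qquad|\{z_{j}^{k}\}|_{\wh{\mu_{n}}}\geq c\left(\tfrac29\right)^{k}.
\]
Since $\Vert\mu_{n}\Vert=1$, we conclude that
\[
\Crit(\phi)^{2}\geq\int|H^{\phi}\mu_{n}|^{2}d\wh{\mu_{n}}\geq c\sum_{k=0}^{n-7}2^{k}\left(\tfrac94\right)^{k}\left(\tfrac29\right)^{k}\eta(3^{-k})^{2}=c\sum_{k=0}^{n-7}\eta(3^{-k})^{2}.
\]
The right side tends to infinity with $n$, because $\int_{0}^{1}\eta(t)^{2}\frac{dt}{t}=\infty$. By Theorem \ref{main}, $\phi$ is not stable in $L^{p}$ for any $1<p<\infty$. This completes the proof of Theorem \ref{dini}.

\begin{thebibliography}{999999999}

\bibitem[AlLuSaUr]{AlLuSaUr}\textsc{M. Alexis, J. L. Luna-Garcia, E. T. Sawyer and I. Uriarte-Tuero,} \textit{The $T1$ theorem for the Hilbert transform fails when $p\neq2$}, \texttt{arXiv:2301.10046}.

\bibitem[AlLuSaUr2]{AlLuSaUr2}\textsc{M. Alexis, J. L. Luna-Garcia, E. T. Sawyer and I. Uriarte-Tuero,} \textit{Stability of weighted norm inequalities}, \texttt{arXiv:2208.08400}.

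\bibitem[Cla]{Cla}\textsc{D. N. Clark,} \textit{One dimensional perturbations of restricted shifts}, J. Analyse Math. \textbf{25} (1972), 169--191.

\bibitem[CoMcMe]{CoMcMe}\textsc{R. R. Coifman, A. McIntosh and Y. Meyer,} \textit{L'int\'{e}grale de Cauchy d\'{e}finit un op\'{e}rateur born\'{e} sur $L^{2}$ pour les courbes lipschitziennes}, Ann. of Math. \textbf{116} (1982), 361--387.

\bibitem[Hyt2]{Hyt2}\textsc{T. Hyt\"{o}nen,} \textit{The two-weight inequality for the Hilbert transform with general measures}, Proc. London Math. Soc. \textbf{117} (2018), 483--526, \texttt{arXiv:1312.0843}.

\bibitem[HyVu]{HyVu}\textsc{T. Hyt\"{o}nen and E. Vuorinen,} \textit{A two-weight inequality between $L^{p}(\ell^{2})$ and $L^{p}$}, \texttt{arXiv:1608.07199}.

\bibitem[Lac]{Lac}\textsc{M. T. Lacey,} \textit{Two weight inequality for the Hilbert transform: A real variable characterization, II}, Duke Math. J. \textbf{163} (2014), 2821--2840.

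\bibitem[LaSaShUr3]{LaSaShUr3}\textsc{M. T. Lacey, E. T. Sawyer, C.-Y. Shen and I. Uriarte-Tuero,} \textit{Two weight inequality for the Hilbert transform: A real variable characterization, I}, Duke Math. J. \textbf{163} (2014), 2795--2820.

\bibitem[LaSaUr2]{LaSaUr2}\textsc{M. T. Lacey, E. T. Sawyer and I. Uriarte-Tuero,} \textit{A two weight inequality for the Hilbert transform assuming an energy hypothesis}, J. Funct. Anal. \textbf{263} (2012), 305--363.

\bibitem[Ler]{Ler}\textsc{A. K. Lerner,} \textit{On pointwise estimates involving sparse operators}, New York J. Math. \textbf{22} (2016), 341--349.

\bibitem[LiShSaWi]{LiShSaWi}\textsc{J. Li, C.-Y. Shen, E. T. Sawyer and B. D. Wick,} \textit{Two-weight $T1$ theorem for fractional Riesz transforms: one measure supported on a $C^{1,\mathrm{Dini}}$ curve}, \texttt{arXiv:2610.16123}.

\bibitem[LiTr]{LiTr}\textsc{C. Liaw and S. Treil,} \textit{Regularizations of general singular integral operators}, Rev. Mat. Iberoam. \textbf{29} (2013), 53--74.

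\bibitem[Pis]{Pis}\textsc{G. Pisier,} \textit{Grothendieck's theorem, past and present}, Bull. Amer. Math. Soc. \textbf{49} (2012), 237--323.

\bibitem[SaShUr]{SaShUr}\textsc{E. T. Sawyer, C.-Y. Shen and I. Uriarte-Tuero,} \textit{The two weight $T1$ theorem for fractional Riesz transforms when one measure is supported on a curve}, J. Anal. Math. \textbf{142} (2020), 453--520.

\bibitem[SaWi]{SaWi}\textsc{E. T. Sawyer and B. D. Wick,} \textit{The Hyt\"{o}nen-Vuorinen $L^{p}$ conjecture for the Hilbert transform, with an extended energy side condition, when $\frac43<p<4$ and the measures share no point masses}, \texttt{arXiv:2308.10733}.

\end{thebibliography}
\end{document}
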